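\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kH}{\mathscr{H}}
\newcommand{\kK}{\mathscr{K}}
\newcommand{\kL}{\mathscr{L}}
\newcommand{\kB}{\mathscr{B}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spec}[1]{\mathrm{sp}(#1)}
\newcommand{\spap}[1]{\mathrm{sp}_{\mathrm{ap}}(#1)}
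\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}

\title[Norm convergence of the normalized power sequence]{On the Hilbert space operators whose normalized power sequence converges in norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 47A11, 47B40}

\begin{document}

\begin{abstract}
Nayak and Shekhawat proved that for a spectral operator $A$ on a Hilbert space, the sequence $\{|A^n|^{\frac1n}\}_{n\in\N}$ converges in norm, and that its limit $K$ determines the growth rate of every orbit of $A$. We give necessary and sufficient conditions on an arbitrary bounded operator for the first conclusion, for both conclusions, and for the stronger estimate $(K-\ep I)_+^{2n}\le A^{*n}A^n\le (K+\ep I)^{2n}$. Every decomposable operator satisfies all three. Whenever the norm-limit exists, its spectrum is the modulus of the approximate point spectrum of $A$. If this set contains no interval, the three properties coincide and are equivalent to a spectral splitting of $A$. This restriction is sharp. In particular, there is an operator with a non-zero fixed vector which is annihilated by the norm-limit.
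\end{abstract}

\maketitle

\section{Introduction}

Consider an element $A$ of $\kB(\kH)$, the algebra of bounded operators on a non-zero complex Hilbert space $\kH$, and write $|A|:=(A^*A)^{\frac12}$. The sequence $\{|A^n|^{\frac1n}\}_{n\in\N}$ is called the \emph{normalized power sequence} of $A$. The spectral radius formula says that the norms of its terms converge. For matrices, Yamamoto \cite{Yam} showed that all the eigenvalues of its terms converge, and Nayak \cite{Nay} showed that the sequence itself does. Bhat and Bala \cite{BB} obtained norm convergence for compact operators. Our starting point is the following theorem of Nayak and Shekhawat, in which $\D_\lambda:=\{z\in\C:|z|\le\lambda\}$.

\medskip
\noindent{\bf Theorem 4.4 in \cite{NS}.}
\textsl{Suppose that $A$ is a spectral operator with idempotent-valued spectral resolution $e_A$, and that $F_\lambda$ is the orthogonal projection onto $\ran e_A(\D_\lambda)$.
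\begin{itemize}
\item[(i)] The normalized power sequence of $A$ converges in norm to $\int\lambda\,\mathrm dF_\lambda$, and this operator has spectrum $\{|z|:z\in\spec A\}$.
\item[(ii)] For each $x\in\kH$, $\ \lim_n\|A^nx\|^{\frac1n}=\min\{\lambda\ge0:F_\lambda x=x\}$.
\end{itemize}}
\medskip

The same authors proved norm convergence for Riesz operators in \cite{NS2}. For operators in a $II_1$ factor, the sequence always converges strongly, by the theorem of Haagerup and Schultz \cite[Theorem 8.1]{HS}. Building on that work, Dykema, Noles and Zanin \cite[Theorem 4.3]{DNZ} showed that it converges in norm for decomposable elements of a tracial von Neumann algebra, and Karri \cite{Kar} applied their result to all operators in type $\mathrm I_k$ algebras. Ji and Yang \cite{JY} studied the weak cluster points of the sequence for general operators. The problem of characterizing norm convergence was posed in \cite[\S6]{NS}, and is recorded as open in \cite{NS2}.

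In this article we make no assumption on $A$, and study three properties which it may have.
\begin{itemize}
\item[(N)] The normalized power sequence of $A$ converges in norm. We then denote the limit by $K$, and its spectral projection for $[0,\lambda]$ by $F_\lambda$.
\item[(G)] Property (N) holds, and $\lim_n\|A^nx\|^{\frac1n}=\min\{\lambda\ge0:F_\lambda x=x\}$ for each $x\in\kH$.
\item[(R)] There is a positive operator $K$ such that, for every $\ep>0$,
\begin{equation}\label{eq:R}
(K-\ep I)_+^{2n}\le A^{*n}A^n\le(K+\ep I)^{2n}\quad\text{for all large }n.
\end{equation}
\end{itemize}
Here $(\cdot)_+$ denotes the positive part. Taking $2n$-th roots in \eqref{eq:R} gives $\||A^n|^{\frac1n}-K\|\le\ep$, so the two uses of the letter $K$ agree. Property (R) is an operator-norm analogue of Lyapunov regularity in multiplicative ergodic theory (cf.\ \cite{KM}).

Our conditions involve the sets
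\begin{align*}
\sS_n(r)&:=\{x:\|x\|\le1,\ \|A^nx\|\le r^n\},\\
V_\lambda&:=\{x:\textstyle\limsup_n\|A^nx\|^{\frac1n}\le\lambda\},\\
W_\lambda&:=\{y:\text{there are }y_n\text{ with }A^{*n}y_n=y\text{ for all }n,\ \textstyle\limsup_n\|y_n\|^{\frac1n}\le\lambda^{-1}\}.
\end{align*}
The last two are linear manifolds, not necessarily closed. We put $\exc(X,Y):=\sup_{x\in X}\dist(x,Y)$, and write $|\spap A|$ for the set of moduli of the approximate eigenvalues of $A$.

\medskip
\noindent{\bf The Main Result} (see Theorems \ref{thm:N}, \ref{thm:G}, \ref{thm:R}, \ref{thm:spectrum}, \ref{thm:example} and their corollaries).
\textsl{For $A\in\kB(\kH)$, we have $(\mathrm R)\Rightarrow(\mathrm G)\Rightarrow(\mathrm N)$, as well as the following.
\begin{itemize}
\item[(i)] $A$ has {\rm(N)} if and only if for all $0<a<b$ there is a closed subspace $M$, with closed unit ball $(M)_1$, such that
\begin{equation}\label{eq:N}
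\exc(\sS_n(a),M)\to0\quad\text{and}\quad\exc((M)_1,\sS_n(b))\to0.
\end{equation}
In that case, $\spec K=|\spap A|$.
\item[(ii)] $A$ has {\rm(G)} if and only if $M$ can always be chosen inside $V_b$. In that case, $\ran F_\lambda=V_\lambda$ for all $\lambda\ge0$.
\item[(iii)] $A$ has {\rm(R)} if and only if $\kH=V_\lambda+W_\lambda$ for every $\lambda>0$. This is so for every decomposable operator.
\item[(iv)] If $|\spap A|$ has empty interior in $\R$, then {\rm(N)}, {\rm(G)} and {\rm(R)} are equivalent. They hold if and only if for each positive $\lambda\notin|\spap A|$, $A$ has a triangular form $\left(\begin{smallmatrix}A_1&*\\0&A_2\end{smallmatrix}\right)$ with $\spec{A_1}$ inside, and $\spap{A_2}$ outside, the circle $|z|=\lambda$.
\item[(v)] Every non-degenerate interval in $[0,\infty)$ contains $|\spap A|$ for some invertible $A$ which has {\rm(N)} but not {\rm(G)}. There is also an operator with {\rm(N)} such that $Ax=x$ and $Kx=0$ for some $x\ne0$.
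\end{itemize}}
\medskip

Spectral, compact and Riesz operators are decomposable. Thus (iii) contains and strengthens the norm convergence results quoted above, and shows that the one from \cite{DNZ} needs no trace. All these results concern operators whose spectrum can be cut along circles by invariant subspaces, and one might expect such a splitting to be necessary for norm convergence. Parts (iv) and (v) determine exactly which constraints on $|\spap A|$ make this true.

The criteria in (i) and (ii) come from an elementary comparison of spectral projections. The idea of describing the limit through approximation by slowly growing vectors is due to Haagerup and Schultz, and $V_\lambda$, $W_\lambda$ are versions without approximation of their spaces $E(A,\lambda)$, $F(A^*,\lambda)$ (see \cite[Definition 3.1]{HS}). The harder parts of the article are \S5, where spectral information is extracted from (N) alone, and \S6, where we construct the examples in (v).

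\section{Preliminaries}

We collect here our conventions, the results that we quote, and two simple lemmas. For local spectral theory we rely on \cite{LN}.

\medskip
\noindent\textbf{Notations.}
The spectrum and the approximate point spectrum of $T$ are $\spec T$ and $\spap T$; both are empty if $T$ acts on the zero space. Recall that $\spap T$ contains the boundary of $\spec T$. For $\Omega\subseteq\C$, we put $|\Omega|:=\{|z|:z\in\Omega\}$. If $M$ is a closed $A$-invariant subspace, we say that $A$ \emph{extends} $A|_M$, and write $A/M$ for the compression of $A$ to $M^\perp$. We write $\sS_n^A(r)$ and $V_\lambda(A)$ when the operator needs to be specified. The quantity $\exc$ satisfies the triangle inequality, and $\exc(X,M)=\exc(X,(M)_1)$ when $X$ lies in the unit ball and $M$ is a closed subspace.

For a positive operator $H$, let $P_H(t)$ be its spectral projection for $[0,t]$, and let $Q_H(t):=I-P_H(t)$. We abbreviate $K_n:=|A^n|^{\frac1n}$, $P_n(t):=P_{K_n}(t)$ and $Q_n(t):=Q_{K_n}(t)$. Since $\|A^nx\|=\|K_n^nx\|$, for $t>0$ we have
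\begin{equation}\label{eq:basic}
\|A^nP_n(t)x\|\le\min\{t^n\|x\|,\|A^nx\|\},\qquad\|Q_n(t)x\|\le t^{-n}\|A^nx\|.
\end{equation}

\medskip
\noindent{\bf The Makai--Zem\'anek formula} (see \cite{MZ}). For an operator $T$ on a non-zero space, let $m(T):=\inf_{\|x\|=1}\|Tx\|$. Then $\lim_n m(T^n)^{\frac1n}=\min|\spap T|$.

\medskip
\noindent{\bf Berberian's theorem} (see \cite{Ber}). There is a faithful unital $*$-representation $\pi$ of $\kB(\kH)$ such that, for every $T$, each point of $\spap T$ is an eigenvalue of $\pi(T)$.

\begin{definition}
An operator $A$ is \emph{decomposable} if for every open cover $\C=U_1\cup U_2$ there are closed invariant subspaces $M_1,M_2$ with $\kH=M_1+M_2$ and $\spec{A|_{M_i}}\subseteq U_i$.
\end{definition}

\begin{thm}[{see \cite[Chapters 1 and 2]{LN}}]\label{thm:dec}
If $A$ is decomposable, then $\spap A=\spec A$. For each closed set $\Omega\subseteq\C$, there is a closed invariant subspace $M$, namely the local spectral subspace of $\Omega$, such that $\spec{A|_M}\subseteq\Omega$ and $\spec{A/M}\subseteq\overline{\C\setminus\Omega}$.
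\end{thm}

Part (i) of the next lemma is a standard estimate of Davis--Kahan type.

\begin{lem}\label{lem:proj}
Let $H,K$ be positive operators of norm at most $L$.
\begin{itemize}
\item[(i)] If $0\le a<b$, then $\|Q_H(b)P_K(a)\|\le\|H-K\|/(b-a)$.
\item[(ii)] If $h>0$ and $\|Q_H(t+h)P_K(t)\|\le\eta$ for all $t>0$, then $H\le K+(h+2L\eta)I$.
\end{itemize}
\end{lem}

\begin{proof}
\textsl{Proof of (i).} For $X:=Q_H(b)P_K(a)$, we have $\|HX\|\ge b\|X\|$ and $\|XK\|\le a\|X\|$, whereas $HX-XK=Q_H(b)(H-K)P_K(a)$.

\smallskip
\noindent\textsl{Proof of (ii).} For a unit vector $x$, we have $\|Q_H(t+h)x\|\le\|Q_K(t)x\|+\eta$. As both norms are at most $1$, we get $\|Q_H(t+h)x\|^2\le\|Q_K(t)x\|^2+2\eta$. Hence
\[
\langle Hx,x\rangle=\int_0^\infty\|Q_H(t)x\|^2\,\mathrm dt\le h+\int_0^L\|Q_H(t+h)x\|^2\,\mathrm dt\le h+\langle Kx,x\rangle+2L\eta.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:uniform}
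Let $M$ be a closed subspace of $\kH$, and let $a,b>0$.
\begin{itemize}
\item[(i)] If $M\subseteq V_b$ and $t>b$, then $\|A^n|_M\|\le t^n$ for all large $n$.
\item[(ii)] If $M^\perp\subseteq W_a$ and $0<t<a$, then for all large $n$ we have $\dist(x,M)\le t^{-n}\|A^nx\|$ for every $x\in\kH$.
\item[(iii)] Let $M$ be invariant. If $\spec{A|_M}\subseteq\D_b$, then $M\subseteq V_b$. If $|\spap{A/M}|\subseteq[a,\infty)$, then $M^\perp\subseteq W_a$.
\end{itemize}
\end{lem}

\begin{proof}
\textsl{Proof of (i).} Apply the uniform boundedness principle to the operators $s^{-n}A^n|_M$, where $b<s<t$.

\smallskip
\noindent\textsl{Proof of (ii).} Fix $s\in(t,a)$, and let $Q$ be the projection onto $M^\perp$. Let $y\in M^\perp$, with $y_n$ as in the definition of $W_a$. If $\|A^nx\|\le s^n$ for some $n$, then
\[
|\langle Qx,y\rangle|=|\langle A^nx,y_n\rangle|\le\sup_ks^k\|y_k\|<\infty.
\]
The set of all such vectors $Qx$ is weakly bounded, and hence bounded in norm by some $C$. By homogeneity, $\|Qx\|\le Cs^{-n}\|A^nx\|$ for all $x$ and $n$.

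\smallskip
\noindent\textsl{Proof of (iii).} The first assertion follows from the spectral radius formula. For the second, assume $M\ne\kH$ and put $T:=A/M$. Then $T^{*n}=A^{*n}|_{M^\perp}$ has a right inverse of norm $m(T^n)^{-1}$, and the Makai--Zem\'anek formula applies.
\end{proof}

\section{A Preparatory Theorem}

In this section we express (N) in terms of the sets $\sS_n(r)$. We begin with a quantitative statement, which is needed again in \S6.

\begin{definition}
Let $\ep>0$. We call $A$ \emph{$\ep$-steady} if
\[
\limsup_{m,n\to\infty}\ \exc(\sS_m(r),\sS_n(r+\ep))\le\ep\quad\text{for every }r>0.
\]
\end{definition}

\begin{prop}\label{prop:steady}
If $A$ is $\ep$-steady, then $\limsup_{m,n\to\infty}\|K_m-K_n\|\le(3+2\|A\|)\ep$.
\end{prop}

\begin{proof}
Let $r>0$. By \eqref{eq:basic}, the unit ball of $\ran P_m(r)$ lies in $\sS_m(r)$, and $\|Q_n(r+2\ep)y\|\le(\frac{r+\ep}{r+2\ep})^n$ for $y\in\sS_n(r+\ep)$. Thus
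\[
\limsup_{m,n\to\infty}\|Q_n(r+2\ep)P_m(r)\|\le\ep.
\]
Let $\eta_{m,n}$ be the maximum of $\|Q_n(r+2\ep)P_m(r)\|$ over the finitely many integer multiples $r$ of $\ep$ in $(0,\|A\|+\ep]$. If $0<t\le\|A\|$, one such $r$ lies in $[t,t+\ep]$, so $\|Q_n(t+3\ep)P_m(t)\|\le\eta_{m,n}$. If $t>\|A\|$, then $Q_n(t+3\ep)=0$. Lemma \ref{lem:proj}-(ii) now gives $K_n-K_m\le(3\ep+2\|A\|\eta_{m,n})I$. Interchanging $m$ and $n$ completes the proof.
\end{proof}

\begin{thm}\label{thm:N}
For $A\in\kB(\kH)$, the following are equivalent:
\begin{itemize}
\item[(a)] $A$ has {\rm(N)}.
\item[(b)] For all $0<a<b$, some closed subspace $M$ satisfies \eqref{eq:N}.
\item[(c)] For all $0<a<b$, $\ \exc(\sS_m(a),\sS_n(b))\to0$ as $m,n\to\infty$.
\end{itemize}
When they hold, we have the following for each $\lambda\ge0$.
\begin{itemize}
\item[(i)] $M=\ran F_\lambda$ satisfies \eqref{eq:N} whenever $0<a<\lambda<b$.
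\item[(ii)] $(\ran F_\lambda)_1=\{x:\dist(x,\sS_n(b))\to0\text{ for every }b>\lambda\}$. In particular, $\ran F_\lambda$ is invariant under every operator commuting with $A$.
\item[(iii)] If $\liminf_n\|A^nx\|^{\frac1n}\le\lambda$, then $F_\lambda x=x$.
\end{itemize}
\end{thm}

\begin{proof}
The triangle inequality gives (b)$\Rightarrow$(c), and Proposition \ref{prop:steady} gives (c)$\Rightarrow$(a).

Assume (a). For $0<a<t<\lambda$ and $x\in\sS_n(a)$, Lemma \ref{lem:proj}-(i) and \eqref{eq:basic} yield
\begin{equation}\label{eq:in}
\|(I-F_\lambda)x\|\le\|Q_K(\lambda)P_n(t)\|+\|Q_n(t)x\|\le\frac{\|K-K_n\|}{\lambda-t}+\Big(\frac at\Big)^n.
\end{equation}
For $0\le\lambda<b$ and $x\in(\ran F_\lambda)_1$, we have $P_n(b)x\in\sS_n(b)$, so that
\begin{equation}\label{eq:out}
\dist(x,\sS_n(b))\le\|Q_n(b)P_K(\lambda)\|\le\frac{\|K-K_n\|}{b-\lambda}.
\end{equation}
This proves (i), hence (b), and one inclusion in (ii).

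Now suppose that $\liminf_n\dist(x,\sS_n(b))=0$ for every $b>\lambda$. By \eqref{eq:in}, $F_sx=x$ for every $s>\lambda$, and so $F_\lambda x=x$ by right-continuity. This gives the other inclusion in (ii), and also (iii) after scaling $x$. Finally, a contraction commuting with $A$ maps each $\sS_n(b)$ into itself, which gives the invariance.
\end{proof}

\begin{lem}\label{lem:similar}
Let $A=S^{-1}(R\oplus D)S$, where $\|S\|\|S^{-1}\|\le\kappa$. If $R$ is $\ep$-steady and $D$ has {\rm(N)}, then $A$ is $2\kappa\ep$-steady.
\end{lem}

\begin{proof}
We may assume that $\|S\|=1$. If $x\in\sS^A_m(r)$, then $Sx\in\sS_m^R(r)\times\sS_m^D(r)$. By the hypothesis on $R$ and Theorem \ref{thm:N}-(c) for $D$, there is $y\in\sS_n^R(r+\ep)\times\sS_n^D(r+\ep)$ with $\|Sx-y\|\le\ep+o(1)$, uniformly in $x$ as $m,n\to\infty$. Then $\|x-S^{-1}y\|\le\kappa\ep+o(1)$, and
\[
\|A^nS^{-1}y\|\le2\kappa(r+\ep)^n\le(r+2\kappa\ep)^n\quad\text{for large }n.
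\]
The point of the unit ball nearest to $S^{-1}y$ therefore lies in $\sS^A_n(r+2\kappa\ep)$, and it is no farther from $x$ than $S^{-1}y$ is.
\end{proof}

\section{Growth of orbits and decomposable operators}

We now characterize (G) and (R), and deduce that decomposable operators have both.

\begin{thm}\label{thm:G}
An operator $A$ has {\rm(G)} if and only if for all $0<a<b$ there is a closed subspace $M\subseteq V_b$ with $\exc(\sS_n(a),M)\to0$. In that case, $\ran F_\lambda=V_\lambda$ for all $\lambda\ge0$, and $M$ may be chosen to satisfy both parts of \eqref{eq:N}.
\end{thm}

\begin{proof}
If $A$ has (G), then clearly $\ran F_\lambda=V_\lambda$. By Theorem \ref{thm:N}-(i), we may take $M=V_\lambda$ for any $\lambda\in(a,b)$.

Conversely, suppose that the subspaces exist. By Lemma \ref{lem:uniform}-(i), the subspace given for $(a,b)$ satisfies \eqref{eq:N} for $(a,b')$ whenever $b'>b$. Hence $A$ has (N). Let $\|x\|\le1$, and let $\lambda\ge0$ be least with $F_\lambda x=x$. For $\lambda<a<b$ and the corresponding $M$, Theorem \ref{thm:N}-(ii) gives
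\[
\dist(x,M)\le\dist(x,\sS_n(a))+\exc(\sS_n(a),M)\to0.
\]
Thus $x\in V_b$ for all $b>\lambda$, that is, $\limsup_n\|A^nx\|^{\frac1n}\le\lambda$. The lower limit is at least $\lambda$, by Theorem \ref{thm:N}-(iii).
\end{proof}

\begin{thm}\label{thm:R}
For $A\in\kB(\kH)$, the following are equivalent, and imply {\rm(G)}:
\begin{itemize}
\item[(a)] $\kH=V_\lambda+W_\lambda$ for every $\lambda>0$.
\item[(b)] For all $0<a<b$, there is a closed subspace $M$ with $M\subseteq V_b$ and $M^\perp\subseteq W_a$.
\item[(c)] $A$ has {\rm(R)}.
\end{itemize}
\end{thm}

\begin{proof}
\textsl{Proof of (a)$\Rightarrow$(b).} We show that $M=V_b$ works. As in \cite[Lemma 3.6]{HS}, the inequality $|\langle x,A^{*n}y_n\rangle|\le\|A^nx\|\|y_n\|$ shows that
\begin{equation}\label{eq:perp}
V_s\perp W_t\quad\text{whenever }s<t.
\end{equation}
Fix $x\in\kH$. The smallest closed reducing subspace $\kH_x$ containing $x$ is separable, and the projection onto it maps each $V_t$ and each $W_t$ into itself. So for every $t>0$ we may write
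\[
x=u_t+w_t,\qquad u_t\in V_t\cap\kH_x,\quad w_t\in W_t\cap\kH_x.
\]

Suppose that $x\in\overline{V_b}$. For $t>b$ we have $w_t=x-u_t\in\overline{V_t}$. By \eqref{eq:perp}, the vectors $w_t$ $(t>b)$ are mutually orthogonal, so all but countably many of them vanish. Hence $x\in\bigcap_{t>b}V_t=V_b$, and $V_b$ is closed.

Suppose instead that $x\perp V_b$. For $s<t<b$, the vector $u_t=x-w_t$ is orthogonal to $V_s$, and hence to $u_s$. By separability, $u_t=0$ for some $t\in(a,b)$. Thus $x\in W_t\subseteq W_a$.

\smallskip
\noindent\textsl{Proof of (b)$\Rightarrow$(c).} By Lemma \ref{lem:uniform}-(ii), the subspace given for $(a,b)$ satisfies $\exc(\sS_n(a'),M)\to0$ for all $0<a'<a$. By Theorem \ref{thm:G}, $A$ has (G) and $\ran F_b=V_b$. It follows that $(\ran F_b)^\perp\subseteq M^\perp\subseteq W_a$ whenever $0<a<b$.

Given $\ep>0$, put $h:=\ep/3$, and choose an integer $k\ge4$ with $kh\ge\|K\|$. Write $x=x_1+\dots+x_k$, where $x_1:=F_hx$ and $x_j:=(F_{jh}-F_{(j-1)h})x$ for $j\ge2$. By Lemma \ref{lem:uniform}, for all large $n$, independently of $x$,
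\begin{align*}
\|A^nx_j\|&\le((j+1)h)^n\|x_j\|&&(1\le j\le k),\\
\|x_j\|\le\|(I-F_{(j-1)h})x\|&\le((j-2)h)^{-n}\|A^nx\|&&(4\le j\le k).
\end{align*}
The spectral theorem gives
\[
((j+2)h)^n\|x_j\|\le\|(K+\ep I)^nx\|,\qquad\|(K-\ep I)_+^nx_j\|\le((j-3)_+h)^n\|x_j\|.
\]
Summing over $j$, we obtain
\[
\|A^nx\|\le\sum_{j=1}^k\Big(\frac{j+1}{j+2}\Big)^n\|(K+\ep I)^nx\|,\qquad
\|(K-\ep I)^n_+x\|\le\sum_{j=4}^k\Big(\frac{j-3}{j-2}\Big)^n\|A^nx\|.
\]
Both sums of coefficients tend to $0$, and \eqref{eq:R} follows.

\smallskip
\noindent\textsl{Proof of (c)$\Rightarrow$(a).} The upper bound in \eqref{eq:R} gives $\ran P_K(\lambda)\subseteq V_\lambda$. For $0<\ep<\lambda$ and large $n$, the lower bound gives $(\lambda-\ep)^{2n}Q_K(\lambda)\le A^{*n}A^n$. Let $y\in\ran Q_K(\lambda)$. Then $A^nx\mapsto\langle x,y\rangle$ is a well-defined functional of norm at most $(\lambda-\ep)^{-n}\|y\|$, so $y$ has a preimage under $A^{*n}$ of at most that norm. In particular, $y\in\ran A^{*n}$ for all $n$. Using the preimages of least norm and letting $\ep\to0$, we see that $y\in W_\lambda$.
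\end{proof}

\begin{cor}\label{cor:dec}
Suppose that for all $0<a<b$ there is a closed invariant subspace $M$ with $\spec{A|_M}\subseteq\D_b$ and $|\spap{A/M}|\subseteq[a,\infty)$. Then $A$ has {\rm(R)}. In particular, every decomposable operator has {\rm(R)}, {\rm(G)} and {\rm(N)}.
\end{cor}

\begin{proof}
Combine Lemma \ref{lem:uniform}-(iii) with Theorem \ref{thm:R}. For a decomposable operator, use Theorem \ref{thm:dec} with $\Omega=\D_b$.
\end{proof}

\begin{remark}
For a spectral operator, $V_\lambda$ is the local spectral subspace $\ran e_A(\D_\lambda)$ (see \cite[\S1.2, \S3.3]{LN}). Thus Corollary \ref{cor:dec}, together with Theorem \ref{thm:spectrum} below, recovers all of \cite[Theorem 4.4]{NS}. The corollary also covers every operator for which $|\spec A|$ has empty interior (use Riesz idempotents), and non-decomposable operators such as the unilateral shift (use $M=\{0\}$ or $M=\kH$).
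\end{remark}

\section{The spectrum of the limit}

In this section we assume only (N), and show that each gap in the spectrum of the limit splits $A$. This is in the spirit of the Bochi--Gourmelon theorem \cite{BG} and its operator version \cite{BM}, where the expanding part is finite-dimensional. Comparing the spectral projections at consecutive times goes back to Raghunathan \cite{Rag}, and Observation 2 below is a form of uniform expansivity (cf.\ \cite{Hed}).

\begin{thm}\label{thm:spectrum}
Suppose that the normalized power sequence of $A$ converges in norm to $K$.
\begin{itemize}
\item[(i)] $\spec K=|\spap A|$.
\item[(ii)] If $\lambda>0$ is not in this set and $M:=\ran F_\lambda$, then
\begin{equation}\label{eq:split}
|\spec{A|_M}|\subseteq[0,\lambda)\quad\text{and}\quad|\spap{A/M}|\subseteq(\lambda,\infty).
\end{equation}
\item[(iii)] If $A$ is invertible or decomposable, then $\spec K=|\spec A|$.
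\end{itemize}
\end{thm}

\begin{proof}
If $m(A)>0$, then $K_n\ge m(A)I$ for all $n$, so $K$ is invertible. If $K$ is invertible, then so is some $K_n$, whence $m(A)>0$. Thus the two sets in (i) agree at $0$. By scaling, it suffices to consider the point $\lambda=1$ from now on.

Write $P_n:=P_n(1)$ and $Q_n:=Q_n(1)$. If $1\notin\spec K$, there is $q\in(0,1)$ such that $[q,q^{-1}]$ misses $\spec K$, and misses $\spec{K_n}$ for all large $n$. The continuous function calculus and \eqref{eq:basic} then give, for large $n$,
\begin{equation}\label{eq:gap}
\|P_n-F_1\|\to0,\qquad\|A^nP_n\|\le q^n,\qquad\|Q_nx\|\le q^n\|A^nx\|\quad(x\in\kH).
\end{equation}

\smallskip
\noindent\textsl{Observation 1:} If $1\notin\spec K$, then $1\notin|\spap A|$.

\smallskip
\noindent\textsl{Proof of Observation 1:} Suppose otherwise. Multiplying $A$ by a unimodular scalar and applying Berberian's representation affects neither (N) nor $\spec K$. So we may assume that $Ax=x$ for a unit vector $x$. Put $L:=\|A\|$, and for large $n$ put
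\[
u_n:=\|A^nP_nx\|,\quad v_n:=\|Q_nx\|,\quad s_n:=u_n+v_n,\quad\delta_n:=\|Q_{n+1}-Q_n\|.
\]
By \eqref{eq:gap}, $s_n\le2q^n$ and $\delta_n\to0$. Also $s_n>0$, because $v_n=0$ forces $u_n=1$.

We have $Q_{n+1}Q_nx=Q_{n+1}x-Q_{n+1}P_nx$, and $\|Q_{n+1}P_nx\|\le q^{n+1}\|A^{n+1}P_nx\|\le Lq^nu_n$. Hence
\begin{equation}\label{eq:v}
(1-\delta_n)v_n\le v_{n+1}+Lq^nu_n.
\end{equation}
Next, apply $A^nP_n$ to the identity $x=AP_{n+1}x+AQ_{n+1}x$. We estimate the first term using $\|A^nP_ny\|\le\|A^ny\|$, and the second using \eqref{eq:gap}, to get
\begin{equation}\label{eq:u}
u_n\le u_{n+1}+Lq^nv_{n+1}.
\end{equation}
Adding \eqref{eq:v} and \eqref{eq:u} gives $(1-\delta_n-Lq^n)s_n\le(1+Lq^n)s_{n+1}$. Thus $\liminf_ns_{n+1}/s_n\ge1$, which is incompatible with $0<s_n\le2q^n$.\hfill$\square$

\smallskip
\noindent\textsl{Observation 2:} If $1\notin|\spap A|$, there are $C>1$ and $\theta\in(0,1)$ such that, for all $x\in\kH$,
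\begin{align}
\sum_{k=i}^j\|A^kx\|^2&\le C(\|A^ix\|^2+\|A^jx\|^2)&&(0\le i<j),\label{eq:sum}\\
\|A^nx\|^2&\le C\theta^{2n}(\|x\|^2+\|A^{2n}x\|^2)&&(n\in\N).\label{eq:mid}
\end{align}

\noindent\textsl{Proof of Observation 2:} By compactness, there is $c>0$ with $\|(I-zA)y\|\ge c\|y\|$ for all $y$ and all $|z|=1$. For $y=\sum_{k=i}^{j-1}z^kA^kx$, we have $(I-zA)y=z^iA^ix-z^jA^jx$. Squaring and integrating over the circle gives \eqref{eq:sum} with $C=1+c^{-2}$.

Put $\Sigma_i:=\sum_{k=i}^{2n-i}\|A^kx\|^2$. For $0\le i<n$, \eqref{eq:sum} says that $\Sigma_i\le C(\Sigma_i-\Sigma_{i+1})$. That is, $\Sigma_{i+1}\le\theta^2\Sigma_i$ with $\theta^2:=1-C^{-1}$. Thus $\Sigma_n\le\theta^{2n}\Sigma_0$, and one more use of \eqref{eq:sum} gives \eqref{eq:mid}.\hfill$\square$

\smallskip
\noindent\textsl{Proof of (i).} In view of Observation 1, it remains to rule out $1\in\spec K\setminus|\spap A|$. In that case there would be $\ep_n\to0$ and unit vectors $x_n$ in the spectral subspace of $K_{2n}$ for $[1-\ep_n,1+\ep_n]$. By \eqref{eq:mid}, $\limsup_n\|A^nx_n\|^{\frac1n}\le\theta<1$. But Jensen's inequality gives
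\[
\|A^nx_n\|^{\frac1n}=\langle K_n^{2n}x_n,x_n\rangle^{\frac1{2n}}\ge\langle K_nx_n,x_n\rangle\ge1-\ep_n-\|K_n-K_{2n}\|\to1.
\]

\smallskip
\noindent\textsl{Proof of (ii).} The subspace $M$ is invariant by Theorem \ref{thm:N}-(ii). For $x\in M$ and $k<n$, \eqref{eq:sum} gives $\|A^kP_nx\|^2\le2C\|x\|^2$. Since $P_nx\to x$, the operator $A|_M$ is power-bounded, and so $\spec{A|_M}\subseteq\D_1$. A point of $\spec{A|_M}$ on the unit circle would be a boundary point, and would lie in $\spap A$. This proves the first inclusion, and hence $C':=\sum_{k\ge0}\|A^k|_M\|<\infty$.

Suppose that $z\in\spap{A/M}$ and $|z|\le1$. There are unit vectors $x_j\perp M$ with $Ax_j=zx_j+y_j+o(1)$, where $y_j:=F_1Ax_j\in M$. For fixed $n$, as $j\to\infty$,
\[
A^nx_j=z^nx_j+\sum_{k=0}^{n-1}z^{n-1-k}A^ky_j+o(1),
\]
so $\limsup_j\|A^nx_j\|\le1+C'\|A\|$. On the other hand, \eqref{eq:gap} gives $\|A^nx_j\|\ge q^{-n}(1-\|P_n-F_1\|)$ for all $j$. For large $n$, this is a contradiction.

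\smallskip
\noindent\textsl{Proof of (iii).} The decomposable case follows from (i) and Theorem \ref{thm:dec}. Let $A$ be invertible, and let $1\notin\spec K$. Since $M$ is invariant under $A^{-1}$, the operator $A/M$ is invertible. By (ii), the connected set $\D_1$ misses the boundary of $\spec{A/M}$, and it contains the point $0\notin\spec{A/M}$. Hence it misses $\spec{A/M}$. So the unit circle misses $\spec{A|_M}\cup\spec{A/M}$, which contains $\spec A$.
\end{proof}

\begin{cor}\label{cor:thin}
Suppose that $|\spap A|$ has empty interior in $\R$. Then each of {\rm(N)}, {\rm(G)}, {\rm(R)} is equivalent to the following condition: for every positive $\lambda\notin|\spap A|$, some closed invariant subspace $M$ satisfies \eqref{eq:split}.
\end{cor}

\begin{proof}
By Theorem \ref{thm:spectrum}, (N) implies the condition. Since every interval $(a,b)$ with $0<a<b$ contains such a $\lambda$, the condition implies (R) by Corollary \ref{cor:dec}.
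\end{proof}

\section{The normalized power sequence of iterated extensions}

We now show that Corollary \ref{cor:thin} fails on every interval. The plan is to extend an arbitrary operator so that each old vector is close to a new vector with a prescribed growth rate. Doing this for an increasing list of closely spaced rates gives a steady operator, whatever operator we start from. An inductive limit of such extensions then has (N).

Fix $0\le\alpha<\beta$, and put $c:=\frac{\alpha+\beta}2$ and $\rho:=\frac{\beta-\alpha}2$. For $s>0$, let $\sC(s)$ be the class of operators $R$ on non-zero Hilbert spaces with $\|R-cI\|\le s$. Von Neumann's inequality states that $\|f(R)\|\le\max_{|z-c|\le s}|f(z)|$ for $R\in\sC(s)$ and $f$ analytic near this disc, and likewise for contractions and $\D_1$. We identify a Hilbert space $\kK$ with the subspace $e_1\otimes\kK$ of $\C^d\otimes\kK=\kK^d$, where $e_1$ is the first basis vector.

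\begin{definition}
An \emph{extension rule} $\Theta:\sC(s)\to\sC(s')$, of order $d$ and constant $\kappa$, assigns to each $R\in\sC(s)$ acting on $\kK$ an operator $\Theta(R)\in\sC(s')$ acting on $\C^d\otimes\kK$, in such a way that:
\begin{itemize}
\item[(E1)] $\Theta(R)$ extends $R$;
\item[(E2)] if $U$ is an isometry with $UR_0=RU$, then $(I\otimes U)\Theta(R_0)=\Theta(R)(I\otimes U)$;
\item[(E3)] $\Theta(R)=S^{-1}(R\oplus D)S$, where $D$ has finite spectrum and $\|S\|\|S^{-1}\|\le\kappa$.
\end{itemize}
\end{definition}

It is essential that $d$ and $\kappa$ do not depend on $R$. A composition of extension rules is an extension rule, and the orders and the constants multiply.

\begin{lem}\label{lem:step}
Let $0<s<|\mu-c|<s'$ and $h>0$. There is an extension rule $\Theta:\sC(s)\to\sC(s')$ such that, for every $R\in\sC(s)$ acting on $\kK$,
\begin{itemize}
\item[(i)] $\spec{\Theta(R)/\kK}=\{\mu\}$;
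\item[(ii)] $\Theta(R)$ has a closed invariant subspace $N$ with $\spec{\Theta(R)|_N}=\{\mu\}$ and $\exc((\kK)_1,N)\le h$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ be a M\"obius transformation which maps $\{|z-c|\le s'\}$ onto $\D_1$, with $\varphi(\mu)=0$. Let $q<1$ and $\ell<\infty$ be the maxima of $|\varphi|$ and $1/|\varphi|$ on $\{|z-c|\le s\}$. Put $\gamma:=\sqrt{1-q^2}$, and choose $p\ge2$ with $q^p\le\gamma h$.

By von Neumann's inequality, $X:=\varphi(R)$ satisfies $\|X\|\le q$ and $\|X^{-1}\|\le\ell$. On $\kK^{p+1}$, consider the following truncated variant of the usual co-isometric extension of $X$:
\[
Y(x_0,x_1,\dots,x_p):=(Xx_0+\gamma x_1,\,x_2,\dots,x_p,\,0).
\]
Since $\|Xx_0+\gamma x_1\|^2\le\|x_0\|^2+\|x_1\|^2$, the operator $Y$ is a contraction. Hence
\[
\Theta(R):=\varphi^{-1}(Y)\in\sC(s'),
\]
where $\varphi^{-1}$ is the inverse transformation. The operators $\varphi(R)$ and $\varphi^{-1}(Y)$ are given by norm-convergent power series in $R-cI$ and $Y$. This gives (E2), and also (E1), because $Y$ extends $X$.

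Let $J(x_1,\dots,x_p):=(x_2,\dots,x_p,0)$, and let
\[
S(x_0,x_1,\dots,x_p):=\Big(x_0+\gamma\sum_{k=1}^pX^{-k}x_k,\,x_1,\dots,x_p\Big).
\]
Then $SY=(X\oplus J)S$, and $\|S\|,\|S^{-1}\|\le1+\gamma\sum_{k=1}^p\ell^k$. As $J$ is nilpotent, $D:=\varphi^{-1}(J)$ has spectrum $\{\mu\}$. This proves (E3), and also (i), since $\Theta(R)/\kK=D$.

For (ii), take $N:=\ker Y^p$, on which $Y$ is nilpotent. For $x\in(\kK)_1$, the vector $(x,0,\dots,0,-\gamma^{-1}X^px)$ belongs to $N$, and lies within $q^p/\gamma\le h$ of $x$.
\end{proof}

\begin{prop}\label{prop:sweep}
For each $h>0$, there is an extension rule $\Theta:\sC(\rho+\frac h2)\to\sC(\rho+h)$ such that, for every $R\in\sC(\rho+\frac h2)$ acting on $\kK$, the operator $B:=\Theta(R)$ is $3h$-steady and satisfies $\exc((\kK)_1,V_{\alpha+h}(B))\le h$.
\end{prop}

\begin{proof}
Choose $\alpha=t_1<\dots<t_k=\beta$ with $t_{j+1}-t_j\le h$, and radii $\rho+\frac h2=s_0<s_1<\dots<s_k=\rho+h$. The circle $|z-c|=\rho$ contains a point of modulus $t_j$. Moving this point radially away from $c$, we obtain $\mu_j$ with
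\[
s_{j-1}<|\mu_j-c|<s_j\quad\text{and}\quad t_j-h<|\mu_j|<t_j+h.
\]
Starting from $R$, apply Lemma \ref{lem:step} with the data $(s_{j-1},\mu_j,s_j,h)$ for $j=1,\dots,k$ in turn. Let $\Theta$ be the composite rule. Then $B$ has a chain of closed invariant subspaces $\kK=\kL_0\subset\dots\subset\kL_k$, the last being the whole space, and closed invariant subspaces $N_1,\dots,N_k$, such that
\begin{equation}\label{eq:chain}
\spec{B/\kL_{j-1}}\subseteq\{\mu_j,\dots,\mu_k\},\quad\spec{B|_{N_j}}=\{\mu_j\},\quad\exc((\kL_{j-1})_1,N_j)\le h.
\end{equation}
Since $N_1\subseteq V_{\alpha+h}(B)$, the last assertion follows.

To prove steadiness, fix $r>0$. If $r<\alpha-h$, then $m(B)\ge c-\rho-h>r$, so $\exc(\sS^B_m(r),\{0\})\to0$. If $r>\beta-h$, then $\|B\|\le\beta+h<r+3h$, so $\sS_n^B(r+3h)$ is the whole unit ball. In both cases there is nothing more to prove.

Otherwise, $\alpha\le r+h\le\beta$. Let $j$ be least with $t_j\ge r+h$, so that $t_j\le r+2h$. Then $|\mu_i|>r$ for all $i\ge j$, and $|\mu_j|<r+3h$. By \eqref{eq:chain} and Lemma \ref{lem:uniform},
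\[
\exc(\sS_m^B(r),\kL_{j-1})\to0,\qquad(N_j)_1\subseteq\sS_n^B(r+3h)\ \text{ for large }n.
\]
The triangle inequality now gives $\limsup_{m,n}\exc(\sS^B_m(r),\sS^B_n(r+3h))\le h$.
\end{proof}

\begin{thm}\label{thm:example}
Let $T$ be any operator on a non-zero Hilbert space $\kK$ with $\|T-cI\|\le\rho$, and let $\eta>0$. Then $T$ has an extension $A$ with $\|A-cI\|\le\rho+\eta$, such that the normalized power sequence of $A$ converges in norm and
\[
\kK\subseteq\ran F_\alpha.
\]
If $\kK$ is separable, then $A$ acts on a separable space.
\end{thm}

\begin{proof}
Put $h_1:=\eta$. Given $h_j$, let $\Theta_j$ be the rule which Proposition \ref{prop:sweep} provides for $h_j$, with order $d_j$ and constant $\kappa_j$. Then choose $h_{j+1}>0$ so that
\begin{equation}\label{eq:choice}
h_{j+1}\le\tfrac12h_j\quad\text{and}\quad\kappa_1\cdots\kappa_j\,h_{j+1}\le2^{-j}.
\end{equation}
By the first inequality, $\Theta_j$ is defined on $\sC(\rho+h_{j+1})$. For $l\ge j$, we may therefore put
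\[
A_{j,l}:=\Theta_j\circ\dots\circ\Theta_l(T)\in\sC(\rho+h_j),\quad\text{acting on}\quad\kH_{j,l}:=\C^{d_j}\otimes\dots\otimes\C^{d_l}\otimes\kK.
\]
Embed $\kH_{j,l}$ in $\kH_{j,l+1}$ by $\xi\otimes x\mapsto\xi\otimes e_1\otimes x$ $(x\in\kK)$. By (E1) for $\Theta_{l+1}$ and (E2) for the other rules, $A_{j,l+1}$ extends $A_{j,l}$. Hence these operators have a common extension $A_j\in\sC(\rho+h_j)$ on the completion $\kH_j$ of $\bigcup_l\kH_{j,l}$.

We have $\kH_j=\C^{d_j}\otimes\kH_{j+1}$. By (E2), $\Theta_j(A_{j+1})$ extends $\Theta_j(A_{j+1,l})=A_{j,l}$ for all $l>j$, and so
\begin{equation}\label{eq:recursion}
A_j=\Theta_j(A_{j+1})\quad\text{for all }j\in\N.
\end{equation}
With our identifications, $\kH_1\supset\kH_2\supset\dots\supset\kK$, and $A:=A_1$ extends every $A_j$ as well as $T$. The space $\kH_1$ is separable if $\kK$ is.

By \eqref{eq:recursion} and Proposition \ref{prop:sweep}, $A_{j+1}$ is $3h_{j+1}$-steady. Also $A=\Theta_1\circ\dots\circ\Theta_j(A_{j+1})$, and operators with finite spectrum have (N) by Corollary \ref{cor:dec}. So (E3) and Lemma \ref{lem:similar} show that $A$ is $6\kappa_1\cdots\kappa_jh_{j+1}$-steady for every $j$. By \eqref{eq:choice} and Proposition \ref{prop:steady}, the normalized power sequence of $A$ is Cauchy in norm.

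Finally, let $x\in(\kK)_1$. Since $x\in\kH_{j+1}$, Proposition \ref{prop:sweep} gives $\dist(x,V_{\alpha+h_j}(A_j))\le h_j$. By Theorem \ref{thm:N}-(iii),
\[
V_{\alpha+h_j}(A_j)\subseteq V_{\alpha+h_j}(A)\subseteq\ran F_{\alpha+h_j}.
\]
Thus $\|x-F_{\alpha+h_j}x\|\le h_j$ for all $j$, and right-continuity gives $F_\alpha x=x$.
\end{proof}

\begin{cor}\label{cor:sharp}
\leavevmode
\begin{itemize}
\item[(i)] There are an operator $A$ on a separable Hilbert space and a unit vector $x$ such that $|A^n|^{\frac1n}\to K$ in norm, $Ax=x$, and $Kx=0$.
\item[(ii)] Let $\Sigma\subseteq[0,\infty)$. Property {\rm(N)} implies {\rm(G)} for all operators $A$ with $|\spap A|\subseteq\Sigma$ if and only if $\Sigma$ has empty interior. The same is true with {\rm(R)} in place of {\rm(G)}, and it remains true if only invertible operators are considered.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm:example} with $\alpha=0$, $\beta=1$ and $T=1$ on $\C$.

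In (ii), sufficiency is Corollary \ref{cor:thin}. If $\Sigma$ has an interior point, choose $0<\eta<\alpha<\beta$ with $[\alpha-\eta,\beta+\eta]\subseteq\Sigma$, and apply Theorem \ref{thm:example} to $T=\beta$ on $\C$. Then $|\spec A|\subseteq[\alpha-\eta,\beta+\eta]$, so $A$ is invertible. Since $\ran F_\alpha$ contains an eigenvector with eigenvalue $\beta>\alpha$, both (G) and (R) fail.
\end{proof}

\begin{remark}\label{rem:svep}
Under (N), the limit in (G) need not even exist. Take $T=cI+\rho B$ in Theorem \ref{thm:example}, where $B$ is the backward shift on $\ell^2$. For $|z|<1$, the vector $(1,z,z^2,\dots)$ is an eigenvector of $T$ with eigenvalue $c+\rho z$. Those with $|c+\rho z|<c$ span a dense subspace. So the vectors $x$ with $\|T^nx\|<c^n$ for infinitely many $n$ form a dense $G_\delta$ set. For fixed $s\in(c,\beta)$, so do the vectors with $\sup_ns^{-n}\|T^nx\|=\infty$, by the uniform boundedness principle. For $x$ in both sets, $\|A^nx\|^{\frac1n}$ diverges. Since the eigenvectors depend analytically on $z$, this operator $A$ also fails the single-valued extension property.
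\end{remark}

\section{Concluding remarks}

The theorem of Nayak and Shekhawat rests on a splitting of the space along circles centred at the origin; no spectral idempotents or commuting decomposition are required. In the form $\kH=V_\lambda+W_\lambda$, this splitting is equivalent to the estimate \eqref{eq:R}, and it is equivalent to norm convergence when $|\spap A|$ contains no interval. For general operators, our criterion for norm convergence is in terms of orbits and not of spectra. Theorem \ref{thm:example} limits what could replace it: any necessary condition for (N) which passes to restrictions must be satisfied by every $T$ with $\|T-I\|\le1$.

We have not treated the parts of the question in \cite[\S6]{NS} which concern the strong and weak operator topologies. We also leave one implication undecided. By Corollary \ref{cor:thin}, a counterexample to it would have an interval in $|\spap A|$.

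\medskip
\noindent{\bf Question:} \textsl{Does every operator with property {\rm(G)} have property {\rm(R)}?}

\end{document}
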